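# A short proof of the fixation-time formula for two beneficial mutations with recombination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Udomchatpitak determined the asymptotic time at which two beneficial alleles fix in a two-locus Moran model with recurrent mutation and recombination. We give a short, self-contained proof. It consists of four lemmas and treats all parameter regimes at once. It also shows that the error in the formula is of order at most $1/s$ in probability, and it does not need the selection coefficient $s$ to tend to zero.

## 1. The result

A population consists of $N$ chromosomes of types $ab$, $Ab$, $aB$ and $AB$, which we number $0,1,2,3$. Initially all have type $ab$. Each allele $a$ mutates to $A$, and each allele $b$ to $B$, at rate $\mu$. An individual with $j$ beneficial (capital) alleles dies at rate $1-js$ and is replaced at once. With probability $1-r$ the newborn copies one parent. With probability $r$ it takes its two alleles from two independently chosen parents. Parents are chosen uniformly from the population just before the death.

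The parameters $\mu\in(0,1)$, $s\in(0,1/2]$ and $r\in[0,1)$ depend on $N$. Write $\ln_+x=\ln\max\{x,1\}$. We assume that, as $N\to\infty$,
$$
N\mu\to\infty,\qquad \frac{N\mu^2}{s}\to0,\qquad \frac{r\ln_+(Nr)}{s}\to0. \tag{1}
$$
Let $T$ be the first time at which all individuals have type $AB$, and put
$$
t^*=\frac1s\ln\frac{Ns^3}{\mu\max\{N\mu^2,\ r\ln_+(Nr)\}} .
$$

**Previous work.** Udomchatpitak [7] proved that if (1) holds and $s\to0$, then
$$
P\big((1-\theta)t^*\le T\le(1+\theta)t^*\big)\to1\qquad\text{for every }\theta\in(0,1). \tag{2}
$$
We follow the notation of the arXiv version; the journal version calls the population size $2N$. This result quantifies the Fisher–Muller advantage of recombination. To my knowledge, that 70-page paper contains the only previous proof. Cuthbertson, Etheridge and Yu [2] and Bossert and Pfaffelhuber [1] study related models of competing sweeps, without recurrent mutation.

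We prove the following stronger statement.

**Theorem.** *Assume (1). There is an absolute constant $C$ such that, for every $\varepsilon\in(0,1/4]$,*
$$
\limsup_{N\to\infty}P\Big(|T-t^*|>\frac6s\ln\frac1\varepsilon\Big)\le C\varepsilon .
$$
*Moreover $st^*\to\infty$, so (2) holds.*

**What is new.** The proof in [7] splits the evolution into five phases and separates a mutation-dominated regime from a recombination-dominated one. It labels individuals by how and when their ancestors arose, and twice uses a differential-equation approximation theorem. We use only the four type counts, and we cut time once, at a deterministic point. Three devices make this possible.

1. One approximate equation for a generating function bounds the number of double mutants from both sides, whatever their origin (Lemma 2).
2. Two supermartingales, whose random growth rates cancel on multiplication, give the lower bound all the way to fixation (Lemma 3).
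3. The duration of a two-type Moran sweep is exactly the sum of two hitting times of linear birth–death processes. This gives the upper bound (Lemma 4).

Several underlying ideas are borrowed. Discounting by an integrated growth rate is used in [6, 7]. The Riccati equation for birth–death generating functions is classical [5], and Laplace transforms of a mutant population fed by an exponentially growing one are studied in [4]. Comparing the two ends of a sweep with branching processes is standard [3, §6.1], and the rate bounds (13) appear in the last phase of [7].

No result of [7] is used. Besides elementary martingale theory, we need only the classical birth–death formulas (14).

## 2. Notation and rates

Fix $\varepsilon\in(0,1/4]$. All statements are for sufficiently large $N$. The letter $C$ and the notation $O(\cdot)$ refer to absolute constants, which in particular do not depend on $\varepsilon$.

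**From now on, time is measured in units of $1/s$.** The fixation time in these units is denoted by $\tau$. Put
$$
n=Ns,\qquad u=\mu/s,\qquad \rho=r/s,\qquad \lambda=\max\{nu^2,\ \rho\ln_+(n\rho)\}.
$$
Then (1) says that $nu\to\infty$ and $\lambda\to0$. Hence $u\le\lambda/(nu)=o(\lambda)$, $n\lambda\ge(nu)^2\to\infty$, and $u\le n^{-1/2}$. In particular,
$$
st^*=\ln\frac{n}{u\lambda}\to\infty .
$$

For $\rho,w>0$ we have $\rho\ln(nw)\le\lambda+\rho\ln(w/\rho)$. Taking $w=\lambda$ gives $\rho\ln(n\lambda)\le2\lambda$, so $\rho=o(\lambda)$. Taking $w=1$ then gives $\rho\ln n\to0$. These conclusions are trivial when $\rho=0$. Thus
$$
u+\rho=o(\lambda),\qquad (u+\rho)\ln n\to0,\qquad 2/n\le u\le\lambda. \tag{3}
$$
The contributions of mutation and recombination will be measured by $\alpha_1=u\sqrt{n/\lambda}$ and $\alpha_2=\rho\ln(n\lambda)/\lambda$. They satisfy
$$
1\le\alpha_1+\alpha_2\le3. \tag{4}
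$$
Indeed, $0\le\alpha_1\le1$ and $0\le\alpha_2\le2$. If $\alpha_1<1$, then $\lambda=\rho\ln_+(n\rho)\le\rho\ln(n\lambda)$, so $\alpha_2\ge1$.

Let $X_i$ be the number of individuals of type $i$. Put $Y=X_1+X_2$ and $Z=X_3$, and let $x_i,y,z$ be these counts divided by $N$. Define
$$
m=y+2z,\qquad D=x_1x_2-x_0x_3 .
$$
We will use the relations
$$
2-m=2x_0+y,\qquad 0\le1-sm\le1,\qquad -z(1-z)\le D\le y^2/4 .
$$

Deaths occur at total rate $N(1-sm)/s$. A newborn has type $i$ with probability $x_i+rD$ for $i=0,3$, and $x_i-rD$ for $i=1,2$. The generator $\mathcal L$ therefore satisfies
$$
\begin{aligned}
\mathcal Lx_i&=(1-m)x_i-\rho(1-sm)D+u(x_0-x_i)\qquad(i=1,2),\\
\mathcal Lz&=(2-m)z+\rho(1-sm)D+uy .
\end{aligned} \tag{5}
$$
The count $Z$ jumps by $+1$ and $-1$ at the respective rates
$$
\beta=\frac Ns(1-z-sy)(z+rD)+uY,\qquad \delta=\frac Zs(1-2s)(1-z-rD). \tag{6}
$$

For a function $f$ of the state, let $\Gamma f=\mathcal L(f^2)-2f\mathcal Lf$. This is the sum of the squared jumps of $f$, weighted by their rates. Each of $X_1,X_2,Y$ increases by one at rate at most $N(y+2rz+2\mu)/s$. Each decreases by one at rate at most $Y(1-s+\mu)/s\le Y/s$. Hence
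$$
\Gamma x_1,\ \Gamma x_2,\ \Gamma y\ \le\ \frac2n(y+\rho z+u). \tag{7}
$$

The state space is finite, so Dynkin's formula applies to every function $f$ of time and state that is smooth in time. It says that $f-\int(\partial_t+\mathcal L)f\,dt$ is a martingale, with predictable quadratic variation $\int\Gamma f\,dt$.

## 3. The appearance of the double mutant

Put $\xi=\xi(t)=ue^t$. We first show that $\xi$ approximates the frequency of each single mutant.

**Lemma 1.** *At each time $0\le t\le\ln(1/u)$, and for $i=1,2$,*
$$
E(y^2+z)\le10\,\xi^2,\qquad E\Big|\frac{x_i}{\xi}-1\Big|\le C\big(e^{-t}+\xi+(nu)^{-1/2}\big).
$$
*In particular, $E(y+z)\le C\xi$.*

*Proof.* Let $H=(y+3u)^2+z$. By (5), (7) and $2/n\le u$,
$$
\begin{aligned}
\mathcal LH&=2(y+3u)\mathcal Ly+\Gamma y+\mathcal Lz\\
&\le2(y+3u)(y+2\rho z+2u)+u(y+\rho z+u)+2z+\rho y^2+uy\\
&=2H-5u^2+\rho\big(y^2+(4y+13u)z\big)\ \le\ (2+5\rho)H .
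\end{aligned}
$$
Since $H(0)=9u^2$ and $\rho t\le\rho\ln n\to0$, we get $EH\le10\xi^2$. This proves the first bound. As $u\le\xi\le1$, it also gives $E(y+z)\le C\xi$ and $E\,\Gamma x_i\le C\xi/n$.

Next, (5) gives
$$
\mathcal Lx_i-x_i-u=-mx_i-\rho(1-sm)D-u(y+z+x_i)=O(H).
$$
Dynkin's formula for $x_i/\xi$ therefore reads
$$
\frac{x_i(t)}{\xi(t)}=1-e^{-t}+\int_0^t\frac{O(H(v))}{\xi(v)}\,dv+M(t),
$$
where $M$ is a martingale with
$$
EM(t)^2=\int_0^t\frac{E\,\Gamma x_i(v)}{\xi(v)^2}\,dv\le\frac{C}{nu}.
$$
The integral involving $H$ has expected absolute value at most $C\xi(t)$. The second bound follows. ∎

Let $t_1=\ln(\varepsilon/u)$, so that $\xi(t_1)=\varepsilon$. Call a state *good* if
$$
y\ge\varepsilon\qquad\text{and}\qquad\varepsilon^5\lambda\le z\le\lambda .
$$

**Lemma 2.** *The state at time $t_1$ is good with probability at least $1-C\varepsilon$.*

*Proof.* Let $t_0=\ln(1/\varepsilon)$. By Lemma 1 and Markov's inequality, there is an absolute constant $C_1$ such that
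$$
P\big(\min\{x_1(t),x_2(t)\}<\xi(t)/2\big)\le C_1\varepsilon\qquad\text{for each }t\in[t_0,t_1]. \tag{8}
$$
Taking $t=t_1$ deals with the condition on $y$. It remains to bound $z$.

*The generating function.* Let $c\in\{\varepsilon,1/\varepsilon\}$ and $\kappa=\sqrt{n\lambda}/c$. Define
$$
h(t)=\frac{2}{1+\kappa^2\xi(t)^2},\qquad p=sh,\qquad q=1-p,\qquad F=q^Z,\qquad \phi(t)=EF(t).
$$
Then $0<p<1$, $p'=-(2-h)p$ and $\phi(0)=1$.

Let $I=uy+\rho(1-sy)x_1x_2$, which measures the influx of new double mutants. Expanding (6) gives
$$
\beta=\frac{Z(1-z)}s+NI+O\big((y+\rho)Z\big),\qquad
\delta=(1-2s)\frac{Z(1-z)}s+O(\rho Z).
$$
Hence $q\beta-\delta=(2-h)Z+qNI+O((y+z+\rho)Z)$. Substitute this in the identity
$$
(\partial_t+\mathcal L)F=-q^{Z-1}\big(p'Z+p(q\beta-\delta)\big).
$$
The terms containing $2-h$ cancel. Also $Zpq^{Z-1}\le1$, because it is a binomial probability. We obtain
$$
(\partial_t+\mathcal L)F=-nhIF+O(y+z+\rho).
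$$
Taking expectations and using Lemma 1,
$$
\phi'=-nh\,E[IF]+O(\xi+\rho)\qquad\text{on }[0,t_1]. \tag{9}
$$
The error term integrates to $O(\varepsilon)$, since $\int_0^{t_1}(\xi+\rho)\,dt\le\varepsilon+\rho\ln n\le2\varepsilon$.

We will compare $nhI$ with the deterministic function $g=nh\,(u\xi+\rho\xi^2)$. An antiderivative of $g$ with respect to $t$ is
$$
\frac{2nu}{\kappa}\arctan(\kappa\xi)+\frac{n\rho}{\kappa^2}\ln(1+\kappa^2\xi^2).
$$
Here $\kappa\xi(t_0)\le\lambda/(c\varepsilon)\to0$, while $\kappa\xi(t_1)=\varepsilon\sqrt{n\lambda}/c\to\infty$. Consequently
$$
\int_0^{t_1}g\,dt\quad\text{and}\quad\int_{t_0}^{t_1}g\,dt\quad\text{are both}\quad(1+o(1))(\pi c\,\alpha_1+c^2\alpha_2). \tag{10}
$$
At time $t_1$ we have $pZ=2nz/(1+\kappa^2\varepsilon^2)$ and $\kappa\varepsilon\ge1$. So the inequalities $1-pZ\le F\le e^{-pZ}$ give
$$
1-\frac{2c^2z}{\varepsilon^2\lambda}\ \le\ F\ \le\ \exp\Big(-\frac{c^2z}{\varepsilon^2\lambda}\Big)\qquad\text{at time }t_1. \tag{11}
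$$

*Upper bound on $z$: take $c=\varepsilon$.* Lemma 1 gives $nh\,E[IF]\le nh\,EI\le Cg$. By (9), (10) and (4), it follows that $1-\phi(t_1)\le C\varepsilon$. If $z(t_1)>\lambda$, then $1-F(t_1)\ge1-e^{-1}$ by (11). Markov's inequality yields $P(z(t_1)>\lambda)\le C\varepsilon$.

*Lower bound on $z$: take $c=1/\varepsilon$.* When $x_1,x_2\ge\xi/2$, we have $nhI\ge g/8$. Since $I\ge0$ and $0\le F\le1$, (8) and (9) give
$$
\phi'\le-\frac g8(\phi-C_1\varepsilon)+C(\xi+\rho)\qquad\text{on }[t_0,t_1].
$$
By (10) and (4), $\int_{t_0}^{t_1}g\,dt\ge1/\varepsilon$. Integrating the differential inequality gives
$$
\phi(t_1)\le C_1\varepsilon+e^{-1/(8\varepsilon)}+C\varepsilon=O(\varepsilon).
$$
If $z(t_1)<\varepsilon^5\lambda$, then $F(t_1)\ge1-2\varepsilon\ge1/2$ by (11). Markov's inequality yields $P(z(t_1)<\varepsilon^5\lambda)\le C\varepsilon$. ∎

## 4. From a good state to fixation

In this section the chain starts at time $0$ from a good state. All estimates are uniform over good states.

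**Lemma 3.** *With probability at least $1-2\varepsilon$, we have $\tau\ge\ln(\varepsilon^5n/\lambda)$.*

*Proof.* Put
$$
U=z+\lambda,\qquad S=Y+\frac2s-1,\qquad \eta=\rho+2u .
$$
We claim that in every state
$$
\mathcal LU\le(2-m)U,\qquad \mathcal L(1/S)\le(m-1+\eta)/S. \tag{12}
$$
The first inequality follows from (5), because $(\rho+u)y\le\lambda(2-m)$.

For the second, let $\beta_Y$ and $\delta_Y$ be the rates at which $Y$ increases and decreases. Since $\delta_Y\le Y/s$ and $S-1>Y$,
$$
(S+1)\,S\,\mathcal L(1/S)=\delta_Y-\beta_Y+\frac{2\delta_Y}{S-1}\le N\Big(-\mathcal Ly+\frac2n\Big).
$$
By (5) and $u\ge2/n$,
$$
-\mathcal Ly+\frac2n\le(m-1+\eta)y-u(2-m)+\frac2n\le(m-1+\eta)\Big(y+\frac2n\Big).
$$
As $N(y+2/n)=S+1$, this proves (12).

By (12), the processes
$$
U(t)\,e^{-\int_0^t(2-m)\,dv}\qquad\text{and}\qquad S(t)^{-1}e^{-\int_0^t(m-1+\eta)\,dv}
$$
are positive supermartingales. By the maximal inequality, with probability at least $1-2\varepsilon$ neither ever exceeds $1/\varepsilon$ times its initial value. When we multiply these two bounds, $m$ cancels:
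$$
\frac{U(t)}{S(t)}\le\frac{U(0)}{\varepsilon^2S(0)}\,e^{(1+\eta)t}\le\frac{2\lambda}{\varepsilon^3N}\,e^{(1+\eta)t}\qquad\text{for all }t\ge0 .
$$
At fixation $U/S\ge s/2$. Thus $(1+\eta)\tau\ge\ln(\varepsilon^3n/(4\lambda))\ge\ln(\varepsilon^4n/\lambda)$. The lemma follows because $\eta\ln(n/\lambda)\le2\eta\ln n\to0$ by (3). ∎

**Lemma 4.** *With probability at least $1-5\varepsilon$, we have $\tau\le\ln(\varepsilon^{-7}n/\lambda)$.*

*Proof.* Put $b_+=(1-s-r)/s$, $b_-=(1-2s+r)/s$ and $\gamma=b_+-b_-=1-2\rho$. Using $y\le1-z$ and $D\ge-z(1-z)$ in (6), we get
$$
\beta\ge b_+Z(1-z),\qquad \delta\le b_-Z(1-z). \tag{13}
$$
Let $W$ be the chain on $\{0,\dots,N\}$ that starts at $k=Z(0)$ and jumps from $j$ to $j\pm1$ at rate $b_\pm\,j(1-j/N)$.

By (13) we can couple the processes so that $W\le Z$ at all times. When they differ, they move independently. When they agree, each upward jump of $W$ is matched by one of $Z$, and each downward jump of $Z$ by one of $W$.

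Let $\sigma$ be the almost surely finite time at which $W$ hits $\{0,N\}$. Write
$$
\sigma=\sigma_++\sigma_-,\qquad \sigma_+=\int_0^\sigma\Big(1-\frac WN\Big)dt,\qquad \sigma_-=\int_0^\sigma\frac WN\,dt .
$$
We use the two integrands as clocks.

* Multiply each holding time of $W$ at $j$ by $1-j/N$. Then $W$ becomes a linear birth–death process $B_+$ with individual birth rate $b_+$ and death rate $b_-$. It starts at $k$ and first hits $\{0,N\}$ at time $\sigma_+$.
* Multiply it instead by $j/N$. Then $N-W$ becomes a linear birth–death process $B_-$ with individual birth rate $b_-$ and death rate $b_+$. It starts at $N-k$ and first hits $\{0,N\}$ at time $\sigma_-$.

Continue $B_\pm$ beyond these times as linear birth–death processes. They are dependent, but we use only their separate laws. The classical formulas [5] give
$$
EB_+(t)=ke^{\gamma t},\qquad
\operatorname{Var}B_+(t)\le\frac{b_++b_-}{\gamma}\,ke^{2\gamma t},\qquad
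P(B_-(t)>0)\le\frac{(N-k)\gamma}{b_+e^{\gamma t}-b_-}. \tag{14}
$$

Take $t_+=\gamma^{-1}\ln(2N/k)$ and $t_-=\gamma^{-1}\ln(n/\varepsilon)$. Then $EB_+(t_+)=2N$. Since $b_++b_-\le2/s$, Chebyshev's inequality gives
$$
P(B_+(t_+)<N)\le\frac{8}{\gamma sk}\le\frac{8}{\gamma\varepsilon^5n\lambda}\le\varepsilon .
$$
Since $b_-\le b_+$ and $sb_+\ge1/3$,
$$
P(B_-(t_-)>0)\le\frac{3n}{n/\varepsilon-1}\le4\varepsilon .
$$

Suppose neither of these events occurs. Then $\sigma_+\le t_+$ and $\sigma_-\le t_-$. Also $W(\sigma)=N$, because $0$ is absorbing for $B_+$. Hence $Z(\sigma)=N$, and
$$
\tau\le t_++t_-\le\frac1{1-2\rho}\ln\frac{2n}{\varepsilon^6\lambda}\le\ln\frac{n}{\varepsilon^7\lambda}.
$$
The last step uses $\rho\ln(n/\lambda)\to0$, which follows from (3). ∎

## 5. Proof of the Theorem

Start from the population in which everyone has type $ab$. By Lemma 2, the state at time $t_1=\ln(\varepsilon/u)$ is good with probability at least $1-C\varepsilon$. In that case fixation has not yet occurred, since the fixed state is absorbing and is not good.

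Apply Lemmas 3 and 4 from time $t_1$, using the Markov property. With probability at least $1-(C+7)\varepsilon$,
$$
\ln\frac\varepsilon u+\ln\frac{\varepsilon^5n}{\lambda}\ \le\ sT\ \le\ \ln\frac\varepsilon u+\ln\frac{n}{\varepsilon^7\lambda}.
$$
Since $st^*=\ln(n/(u\lambda))$, this says exactly that $|sT-st^*|\le6\ln(1/\varepsilon)$.

Finally, fix $\theta\in(0,1)$. Because $st^*\to\infty$, we have $6\ln(1/\varepsilon)\le\theta st^*$ for large $N$. Thus $\limsup_N P(|T-t^*|>\theta t^*)\le(C+7)\varepsilon$. Letting $\varepsilon\downarrow0$ proves (2). ∎
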